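\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,ytableau}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\row}{\mathrm{row}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\shape}{\mathrm{shape}}
\newcommand{\CP}{\mathsf{CP}}
\newcommand{\Inc}{\mathsf{Inc}}
\newcommand{\Tab}{\mathsf{Tab}}
\newcommand{\SVT}{\mathsf{SVT}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\la}{\lambda}
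\ytableausetup{boxsize=5mm,aligntableaux=center}

\title{Row Insertion for Hecke Words in All Classical Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang, Shimozono and Yu found a row insertion that respects Hecke equivalence and has set-valued recording tableaux. We strengthen their theorem in two directions. In type A we give a row insertion with the same properties which also respects K-Knuth equivalence. One form of it records ascents, descents and repeated letters simultaneously. We then extend the resulting bijection to all classical types. This gives positive tableau formulas for the $GP$-expansions of the $K$-Stanley symmetric functions of types B and D.
\end{abstract}

\maketitle

\section{Introduction}

Hecke insertion \cite{BKSTY} is the $K$-theoretic form of Edelman--Greene (EG) insertion \cite{EG}. It shows that the coefficient of $G_\la$ in a stable Grothendieck function $G_w$ counts increasing tableaux, up to sign. Its row version records strictly decreasing runs of a word correctly, but it may record two letters of a strictly increasing run in one cell. Huang, Shimozono and Yu \cite{HSY} constructed another row insertion, for which the increasing runs are recorded correctly.

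Their theorem leaves three things to be desired. Their insertion loses K-Knuth equivalence, and with it the description of the first column by monotone subsequences. Neither insertion treats both kinds of runs. Finally, both are confined to the symmetric group. We address all three points.

\subsection{Insertion in type A}
We use English notation and increasing tableaux. Reversing the order of the entries gives the conventions of \cite{HSY}. The word $\row(P)$ lists the rows of $P$ from bottom to top, each from left to right. A \emph{corner} is a cell with no cell to its right or below it. An insertion sends a tableau $P$ and a letter $y$ to a triple $(P',s,\alpha)$, where $s$ is a corner of $P'$ called the \emph{ending cell}. Either $\alpha=1$ and the shape has gained the cell $s$, or $\alpha=0$ and the shape is unchanged.

Write $\equiv_H$ for equality in the $0$-Hecke monoid. A \emph{Hecke word} for $w$ is a word with product $w$ in this monoid. \emph{K-Knuth equivalence} $\equiv_K$ \cite{BS} is the finer congruence generated by
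\[
aa\equiv_K a,\quad aba\equiv_K bab,\quad acb\equiv_K cab,\quad bac\equiv_K bca\qquad(a<b<c).
\]
The theorem of \cite{HSY} provides a bijective insertion which respects $\equiv_H$, extends EG row insertion, and has the Pieri property in (b) below. In \S\ref{S:new} we define an insertion $\Phi_S$ for every set $S$ of corners of $P$.

\begin{theorem}\label{T:A}
For each shape $\la$ and each set $S$ of its corners, $\Phi_S$ is a bijection from the pairs $(P,y)$ with $\shape(P)=\la$ to the corresponding triples $(P',s,\alpha)$.
\begin{enumerate}
\item[(a)] We have $\row(P)\,y\equiv_K\row(P')$. If $\row(P)\,y$ is reduced, then $\Phi_S$ is EG row insertion.
\end{enumerate}
Suppose that $y$ and $y'$ are inserted in succession, with ending cells $s$ and $s'$.
\begin{enumerate}
\item[(b)] If $S$ always consists of all corners, then $y<y'$ if and only if $s'$ is in a column strictly to the right of $s$.
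\item[(c)] If $S$ always consists of the previous ending cell, then
\begin{align*}
y<y'&\iff s'\text{ is in a column strictly to the right of }s,\\
y=y'&\iff s'=s,\\
y>y'&\iff s'\text{ is in a row strictly below }s.
\end{align*}
\end{enumerate}
\end{theorem}

We write compatible pairs as factorizations. Let $\CP_w$ be the set of sequences $(f_1,f_2,\dots)$ of strictly increasing words whose concatenation is a Hecke word for $w$. The weight of such a sequence is $(\len(f_1),\len(f_2),\dots)$. Let $\Inc_w$ be the set of increasing tableaux whose row word is a Hecke word for $w$, and let $\SVT$ be the set of set-valued tableaux. As in \cite{HSY}, the symbol $\times_\Y$ denotes pairs of tableaux of equal shape.

\begin{corollary}\label{C:A}
Each of the insertions in (b) and (c) gives a weight-preserving bijection $\CP_w\to\Inc_w\times_\Y\SVT$. The lengths of the first row and first column are those of the longest strictly increasing and strictly decreasing subwords of the input. The insertion in (c) also sends factorizations into strictly decreasing words bijectively to pairs whose recording tableau is the transpose of a set-valued tableau.
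\end{corollary}

\begin{example}
The question of monotone subsequences is raised in \cite{HSY}. The algorithm given there, on decreasing tableaux, sends $6,4,10,6,2,8$ to the tableau with rows $(10,8,2)$ and $(6,4)$. There are only two rows, although $4,6,8$ is an increasing subword. In particular that algorithm does not respect $\equiv_K$.
\end{example}

\begin{remark}
An insertion which respects $\equiv_H$ and depends only on $(P,y)$ cannot satisfy (c). The words $132$ and $312$ must both give the tableau with rows $(1,2)$ and $(3)$, the only one in their Hecke class. Their last ending cells must be $(2,1)$ and $(1,2)$ respectively. A further letter $2$ would have to end at both. An obstruction to insertion proofs in type C is discussed in \cite{AHHP}.
\end{remark}

\subsection{Functions of types B, C and D}
Fix $N\ge1$ and a type $X\in\{B,C,D\}$. The \emph{values} are
\[
\bar N<\dots<\bar1<\bar0<0<1<\dots<N.
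\]
The bar is an involution, and the \emph{rank} $|y|$ is $y$ without its bar. Values are used to name \emph{letters}. The values $t$ and $\bar t$ name different letters if the rank $t$ is \emph{split}, and the same letter otherwise. In type D all ranks are split, in type B all ranks except $0$ are split, and in type C no rank is split.

A letter of rank $t\ge1$ stands for the Coxeter generator $s_t$. In types B and C the letter $0$ stands for $s_0$, where $s_0s_1$ has order $4$. In type D the letters $0$ and $\bar0$ stand for the two end nodes $s_0,s_{\bar0}$ attached to $s_1$. This defines $\equiv_H$ and Hecke words.

A \emph{factor} is a strictly increasing sequence of values, not containing $\bar0$ in type B. Let $\CP^X_w$ be the set of sequences of factors whose concatenation is a Hecke word for $w$. The $K$-Stanley symmetric function of Kirillov and Naruse \cite{KN} is
\[
G^X_w=\sum_{(f_1,f_2,\dots)\in\CP^X_w}\beta^{-\ell(w)}\prod_i(\beta x_i)^{\len(f_i)}.
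\]

Row $i$ of the shifted diagram of a strict partition begins in column $i$. Let $\SVT^X$ consist of the fillings of shifted diagrams by finite nonempty subsets of $\{1'<1<2'<2<\cdots\}$ which weakly increase along rows and columns, with no primed entry repeated in a row and no unprimed entry repeated in a column. In types B and D, primes are forbidden on the main diagonal. Give each entry $i$ or $i'$ the weight $\beta x_i$, sum over the fillings of shape $\la$, and divide by $\beta^{|\la|}$. The result $G^X_\la$ is the function $GP_\la$ of Ikeda and Naruse in types B and D, and their $GQ_\la$ in type C \cite[\S9]{IN}.

\subsection{Expansions}
A \emph{row} is a factor whose least rank, if it is not split, occurs only unbarred. Thus rows and factors coincide in types B and D. A row is determined by the word that it spells, and we identify the two.

\begin{definition}\label{D:tab}
Let $c=c_1\cdots c_m$ and $r=r_1\cdots r_n$ be rows. Put $c_0=-\infty$, and $c_i=\infty$ for $i>m$. Let $W_j$ be the set consisting of
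\begin{itemize}
\item the entries of $c$,
\item the values $\bar t$ for the unbarred entries $t$ of $c$,
\item the values $t$ for the barred entries $\bar t$ among $r_1,\dots,r_j$.
\end{itemize}
Let $\tau_i$ be the least element of $W_{i-1}$ exceeding $c_{i-1}$, or $\infty$ if there is none. We say that $r$ \emph{covers} $c$ if $n>m$ and $r_i<\tau_i$ for $1\le i\le m+1$.

A \emph{tableau of type $X$} is a sequence of nonempty rows, each covering the one below it. Its shape is the strict partition of row lengths. Let $\Tab^X_w$ be the set of those whose row word is a Hecke word for $w$.
\end{definition}

A \emph{valley} is a word $y_1\cdots y_k$ with no two consecutive letters equal and with $|y_1|>\dots>|y_p|\le|y_{p+1}|<\dots<|y_k|$ for some $p\le k$. Rows are valleys. Let $\kappa(v)$ be the greatest length of a valley subword of $v$. Subwords need not be consecutive.

\begin{theorem}\label{T:BCD}
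In each of the types B, C and D there is a weight-preserving bijection
\[
\CP^X_w\to\Tab^X_w\times_\Y\SVT^X
\]
which inserts one factor at a time and respects $\equiv_H$ at every step. The first row of the output has length $\kappa(f_1f_2\cdots)$. Consequently
\[
G^X_w=\sum_{P\in\Tab^X_w}\beta^{|\shape(P)|-\ell(w)}\,G^X_{\shape(P)}.
\]
\end{theorem}

\begin{example}
In type B the tableaux for $w=s_0s_2$ are
\[
\ytableaushort{{\bar2}0}\qquad\ytableaushort{02}\qquad\ytableaushort{{\bar2}02}\qquad
\ytableaushort{{\bar2}0,\none0}\qquad\ytableaushort{{\bar2}02,\none0}
\]
so $G^B_w=2GP_2+\beta GP_3+\beta GP_{21}+\beta^2GP_{31}$. In type D the only tableau for $s_{\bar0}s_0$ is the row $\bar00$, which gives $GP_2$.
\end{example}

\subsection{Related and future work}
The device of skipping to a value absorbed by the lower rows is due to \cite{HSY}. Our insertion differs in the choice of those values. The insertion of \cite{HSY} was applied to Lascoux polynomials in \cite{OY}. For Hecke insertion, the statement on monotone subwords is due to Thomas and Yong \cite{TY}.

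For reduced words, insertions of types B, C and D go back to Kra\'skiewicz \cite{Kr} and Lam \cite{Lam}. Marberg \cite{Mar} proved by transition equations that $G^X_w$ expands positively, and he asks for a positive combinatorial formula for the coefficients. Theorem~\ref{T:BCD} gives one. Arroyo, Hamaker, Hawkes and Pan \cite{AHHP} conjectured such a formula in type C, and Definition~\ref{D:tab} is adapted from their strict decomposition tableaux. Our main concern is with types B and D, where we know of no earlier formula, even a conjectural one. Type C is included because the proof is uniform. The proof follows the philosophy of noncommutative symmetric functions \cite{FG}.

One difference between the two theorems should be stressed. The insertion of Theorem~\ref{T:A} is a bumping rule. A step of the insertion in Theorem~\ref{T:BCD} matches two explicit finite sets, which we prove to be equinumerous. We do not have a bumping rule for that step.

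\section{New row insertion}\label{S:new}

\subsection{Marked entries}
Let $P$ be an increasing tableau. We put $P(i,k)=\infty$ outside its shape.

\begin{definition}
Let $s$ be a corner in row $h$. Its \emph{bumping path} is $m_h(s)>\dots>m_1(s)$, where $m_h(s)=P(s)$ and $m_i(s)$ is the largest entry of row $i$ less than $m_{i+1}(s)$. Given a set $S$ of corners, an entry is \emph{marked} if it lies on the bumping path of a corner in $S$. Let $M_i$ be the set of marked entries of row $i$.
\end{definition}

The set $M_i$ does not depend on the entries above row $i$.

\subsection{The algorithm}
The map $\Phi_S$ begins by inserting $y$ into row $1$. To insert $y$ into row $i$, find the least $k$ such that $e=P(i,k)\ge y$. Write $y$ in the cell $(i,k)$, and put
\[
U=\min\bigl(P(i,k+1),\,P(i+1,k)\bigr).
\]
\begin{itemize}
\item \textbf{Append}: If $e=\infty$, stop with $s=(i,k)$ and $\alpha=1$.
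\item \textbf{Bump}: If $y<e<\infty$ and $e\notin M_{i+1}$, insert $z=e$ into row $i+1$.
\item \textbf{Skip}: Otherwise let $z$ be the least element of $M_{i+1}\cup\{U\}$ exceeding $e$. If $z<\infty$, insert $z$ into row $i+1$. If $z=\infty$, stop with $s=(i,k)$ and $\alpha=0$.
\end{itemize}

\begin{example}
Insert $2$ into the tableau on the left. If $(2,1)\in S$, the first row skips to $4$, which is appended to give the middle tableau. Otherwise the first row bumps $3$, and we get the tableau on the right with $s=(2,1)$ and $\alpha=0$.
\[
\ytableaushort{134,3}\qquad\qquad\ytableaushort{124,34}\qquad\qquad\ytableaushort{124,3}
\]
\end{example}

\section{Properties of the row insertion}

The three lemmas of this section prove Theorem~\ref{T:A}.

\begin{lemma}
The map $\Phi_S$ is well-defined and bijective.
\end{lemma}
\begin{proof}
A \emph{configuration at level $i$} is an increasing tableau of shape $\la$ with a letter $y$ such that $i=1$, or row $i-1$ has more entries less than $y$ than row $i$ has. It suffices to show that the step in row $i$ is a bijection from the configurations at level $i$ to the disjoint union of the configurations at level $i+1$ and the triples ending in row $i$.

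If $y$ exceeds every entry of row $i$, the condition on $y$ says exactly that appending it gives an increasing tableau. This accounts for the triples with $\alpha=1$.

Now fix a cell $(i,k)$ of $\la$ and all entries outside it. Let $L$ be the larger of the entries to its left and above it, taking absent ones to be $0$. The configurations at level $i$ which select this cell are the pairs $(y,e)$ with $L<y\le e<U$. The configurations at level $i+1$ whose letter $z$ exceeds exactly $k$ entries of row $i$ are the pairs $(y,z)$ with $L<y<z\le U$ and $z<\infty$, where $y$ is the entry at $(i,k)$. The cell is a corner exactly when $U=\infty$, and then the pairs $(y,\infty)$ describe the triples with $\alpha=0$.

For fixed $y$, the map $e\mapsto z$ moves each element of the finite chain
\begin{equation}\label{E:chain}
\{y\}\cup\bigl(M_{i+1}\cap(y,U)\bigr)\cup\{U\}
\end{equation}
other than $U$ to the next one, and it fixes all other numbers. It is therefore a bijection $[y,U)\to(y,U]$.
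\end{proof}

We shall use the following observation. If $m_i(s)$ is in the cell $(i,k)$ and $s$ is below row $i$, then
\begin{equation}\label{E:path}
m_i(s)<m_{i+1}(s)\le U.
\end{equation}
Indeed $m_{i+1}(s)\le P(i,k+1)$ by definition, so $m_{i+1}(s)$ lies in one of the first $k$ columns.

\begin{lemma}
Theorem~\ref{T:A}(a) holds.
\end{lemma}
\begin{proof}
Consider the step at $(i,k)$. Let $r[e]$ be row $i$ with $e$ in column $k$. Let $b=P(i,k+1)$, let $c$ be row $i+1$, and let $B$ be the row word of the rows below row $i$. In a word, $\infty$ is read as the empty word. The defining relations give the usual bumping identities
\begin{equation}\label{E:bump}
r[e]\,y\equiv_K e\,r[y]\quad(y<e<b),\qquad r[y]\,y\equiv_K b\,r[y].
\end{equation}
We claim that
\begin{equation}\label{E:U}
B\,r[y]\,y\equiv_K B\,U\,r[y].
\end{equation}
This is clear if $U=b$, so let $U=c_k<b$. Then $cUb\equiv_K cb$. This is immediate if $c$ ends with $U$. Otherwise \eqref{E:bump}, applied to $c$, gives $cU\equiv_K c_{k+1}c$ and shows that $cb$ is equivalent to a word beginning with $c_{k+1}$. Moreover $U\,r[y]\equiv_K r[U]\,y$, which ends with $y$. Hence
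\[
c\,U\,r[y]\equiv_K c\,U\,r[y]\,y\equiv_K c\,U\,b\,r[y]\equiv_K c\,b\,r[y]\equiv_K c\,r[y]\,y,
\]
and \eqref{E:U} follows.

Suppose that $Bz\equiv_K B$ for some finite $z\in(y,U]$. Then $B\,r[y]\equiv_K B\,z\,r[y]$ is equivalent to a word ending with $y$, by \eqref{E:bump} or \eqref{E:U}. Therefore
\begin{equation}\label{E:absorb}
B\,r[y]\,y\equiv_K B\,r[y].
\end{equation}
By \eqref{E:path} and induction up a bumping path, it follows that $Bz\equiv_K B$ for every $z\in M_{i+1}$.

We now check that $B\,r[e]\,y\equiv_K B\,z\,r[y]$. For a Bump this is \eqref{E:bump}. For a Skip in which the chain \eqref{E:chain} is $\{y,U\}$, it is \eqref{E:U}. For any other Skip, \eqref{E:absorb} holds, and both sides are equivalent to $B\,r[y]$. Thus every step respects $\equiv_K$.

Suppose the current word is reduced. Then $y<e\in M_{i+1}$ is impossible, since it would give the shorter word $B\,r[y]$. If $e=y$, reducedness forces $b=y+1$, so $z=y+1$. These are the rules of EG insertion, and they keep the word reduced.
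\end{proof}

\begin{lemma}
Theorem~\ref{T:A}(b) and (c) hold.
\end{lemma}
\begin{proof}
Let $s$ be in row $h$. Since $y<z\le U$ at each step, the letters entering the rows during the first insertion form the bumping path $m_i=m_i(s)$ of the new tableau. In particular $m_1=y$. Let $y_i$ be the letter entering row $i$ during the second insertion, for which $s\in S$.

Let $i<h$. If $y_i>m_i$, then $e\ge m_{i+1}$, and equality causes a Skip. So either the insertion stops or $y_{i+1}>m_{i+1}$. If $y_i\le m_i$, then $e\le m_i<m_{i+1}\in M_{i+1}$. So the insertion continues with $y_{i+1}\le m_{i+1}$. In row $h$, a letter exceeding $m_h$ is appended, and any other letter leads to $s'=s$ or to a lower row. Hence $s'$ is strictly to the right of $s$ exactly when $y'>y$.

Now let $S=\{s\}$, so that $M_{h+1}$ is empty. If $y_i=m_i$, then \eqref{E:path} gives $y_{i+1}=m_{i+1}$ for $i<h$, and the insertion stops at $s$ for $i=h$. If $y_i<m_i$, then $e\notin M_{i+1}$. Either $z=e\le m_i$, or $e=y_i$ and $z\le U\le m_i$. Thus the inequality stays strict, and the insertion passes below row $h$.
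\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:A}]
Record $j$ in the ending cell of the $j$-th letter. The recording tableau determines $\la$, $S$, $s$ and $\alpha$ at every step. So words correspond bijectively to pairs $(P,Q)$ of equal shape, with $P$ increasing and $Q$ standard set-valued. A set-valued tableau of weight $(n_1,n_2,\dots)$ amounts to a standard one whose labels, within each successive block of $n_i$ labels, move strictly to the right. Parts (b) and (c) now give the bijections. The relations of $\equiv_K$ preserve the lengths of the longest strictly increasing and strictly decreasing subwords. For $\row(P)$ these are the lengths of the first row and first column.
\end{proof}

\section{Valley equivalence}

From now on the type is B, C or D. By homogeneity we may take $\beta=1$.

\subsection{Relations}
\begin{definition}
Write $v\approx v'$ if $v\equiv_H v'$ and $\kappa(pvq)=\kappa(pv'q)$ for all words $p$ and $q$. Let $\A$ be the monoid algebra over $\Q$ of the words modulo $\approx$.
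\end{definition}

Reversal of words is an anti-automorphism of $\A$. For letters of distinct ranks, the four-letter relations in (R1) and (R2) below are shifted plactic relations of Serrano \cite{Ser}.

\begin{lemma}
Let $a,b,e,o$ be letters, where those of $o,b,e$ that occur in a relation satisfy $|o|<|b|<|e|$. The following relations and their reversals hold.
\begin{itemize}
\item[(R0)] $oo\approx o$, \ $\bar oo\approx o\bar o$, \ and $oe\approx o\bar e$.
\item[(R1)] $aoeb\approx aeob$ if $|a|\le|e|$ and $a\ne o$. Also $a\bar ooeb\approx ae\bar oob$ if $|o|<|a|\le|e|$.
\item[(R2)] $abeo\approx aboe$ if $|a|<|b|$.
\item[(R3)] $aoeo\approx aeoe$ if $|a|\le|o|$ and $a\ne o$. Also $oeoe\approx eoeo$.
\item[(R4)] $boeo\approx boe$ and $b\bar ooeo\approx b\bar ooe$.
\item[(R5)] $oe\bar bb\approx eob$ if $\bar b\ne b$.
\end{itemize}
\end{lemma}
\begin{proof}
Each relation is a Hecke equivalence. Indeed $o$ and $e$ commute whenever $b$ occurs, and in the first relation of (R3) the rank $|o|=0$ is possible only in type D.

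Take a valley subword of a word containing one side of a relation, and consider the piece taken from that side. If the piece is not a subword of the other side, we replace it as follows. The result is a valley of the same length.
\begin{itemize}
\item[(R0)] The pieces $\bar oo$ and $o\bar o$ are interchangeable. Change $e$ to $\bar e$, unless $e$ is adjacent to $\bar e$ in the valley, in which case change it to $o$.
\item[(R1)] On the left, replace the final $e$ of the piece by $b$. On the right, replace its initial $e$ by $a$ if $|a|>|o|$ or if the letter after $o$ in the valley is $b$. In the remaining case replace $eo$ by $eb$.
\item[(R2)] On the left, replace $eo$ by $bo$. On the right, replace $aoe$ or $boe$ by $abe$. Replace $oe$ by $ae$ if the preceding letter of the valley is $b$, and by $be$ otherwise.
\item[(R3)] In the first relation replace $eoe$ by $aoe$. The two sides of the second have the same valley subwords.
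\item[(R4)] Replace $eo$ by $bo$.
\item[(R5)] On the left, replace $oe$ or $\bar bb$ by $ob$, and $e\bar bb$ by $eob$. Any other piece is a subword of $eob$ or of $eo\bar b\approx eob$. On the right, replace $eob$ by $e\bar bb$. Replace $eo$ by $eb$ or $e\bar b$, choosing one that does not end with the next letter of the valley.\qedhere
\end{itemize}
\end{proof}

\subsection{Commutation with single letters}
Let $\gamma=1$ in types B and D, and $\gamma=2+x$ in type C. In $\A[x]$ put
\begin{equation}\label{E:F}
F(x)=\sum_{\text{factors }f}x^{\len(f)}f=1+\gamma\sum_{\text{nonempty rows }r}x^{\len(r)}r.
\end{equation}
Let $F_{[d,k]}$ be the part of this sum which uses only ranks in $[d,k]$, and let $g_{[d,k]}$ be its coefficient of $x$.

\begin{lemma}\label{L:linear}
$F_{[d,k]}$ is fixed by reversal and commutes with $g_{[d,k]}$.
\end{lemma}
\begin{proof}
Fix $k$ and use descending induction on $d$, starting with the empty interval. Write $F_>$ and $g_>$ for the elements attached to $[d+1,k]$. Put $C_t=F_{[t,t]}-1$, $g_t=g_{[t,t]}$, $C=C_d$ and $g=g_d$. If $o$ is a letter of rank $d$, there are three cases.
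\begin{itemize}
\item Split case: $g=o+\bar o$ and $C=xg+x^2\omega$, where $\omega=\bar oo$.
\item Type B with $d=0$: $g=o$ and $C=xo$.
\item Type C: $g=2o$ and $C=x(2+x)o$.
\end{itemize}
Below, $b,e,t$ run over the unbarred letters in $[d+1,k]$. Let $h_t=1+xt$. Let $I$ and $D$ be the products of the $h_t$ in increasing and decreasing order, with subscripts restricting the range of $t$. By (R0),
\[
F_{[d,k]}=F_>+DCI,
\]
which is fixed by reversal. Write $\doteq$ for equality modulo the elements fixed by reversal. Thus reversing an element negates it modulo $\doteq$. By induction it is enough to prove
\begin{equation}\label{E:three}
DCIg_>+DCIg+F_>g\doteq0.
\end{equation}
Put $K_e=x\sum_{b<e}g_bI_{(b,e)}$. For a linear combination $m$ of nonempty words in letters of rank $d$, put
\[
Y(m)=x\sum_eD_{>e}\,e\,m\,(I_{<e}-1)I_{\ge e},\qquad Z(m)=\sum_eD_{>e}\,m\,e\,K_eI_{\ge e}.
\]

\emph{First term.} Let $y$ be a letter of rank $t>d$. Expand $I=I_{<t}h_t(1+x\sum_{e>t}eI_{>e})$. Move $y$ to the left by (R2), apply (R0) and (R3), and move $e$ to the left by (R1). This gives
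\[
oIy=(1+x)\,oI_{<t}\,t+x\sum_{e>t}o\,e\,I_{<t}\,y\,I_{\ge e}.
\]
In a word $oebb'$ with $b<b'<e$, a bar on $b$ is immaterial by (R1) and (R0). Hence $x\sum_{t<e}oeI_{<t}g_t=oeK_e$, and
\[
DCIg_>=2(1+x^{-1})DC(I-1)+\sum_eDCeK_eI_{\ge e}.
\]
Write $D=D_{>e}\bigl(1+xe+h_e(D_{<e}-1)\bigr)$. The summand $1$ contributes $Z(C)$. After each of the other two summands, (R1) and (R0) turn $CeK_e$ into $2eC(I_{<e}-1)$. The second then contributes $2Y(C)$, and the contribution of the third is fixed by reversal by (R1). Thus
\[
DCIg_>\doteq-2(1+x^{-1})DC+2Y(C)+Z(C).
\]

\emph{Second term.} By (R2), $DCIg=DCg+x\sum_eDCegI_{>e}$. The element $h_eCeg$ is fixed by reversal by (R3). In the split case this is seen from
\[
h_eCeg=x\,geg+\sum_{o}\bigl(x^2(eoeo+eoe\bar o+\bar oeoe)+x^3e\bar oeoe\bigr),
\]
where $o$ runs over both letters of rank $d$. So in the sum over $e$ we may replace $D$ by $D_{\ge e}(D_{<e}-1)$. For $b<e$, relations (R4) and (R1) give
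\[
bCeg=b(xg+2x^2\omega)e+2x\,be\omega
\]
in the split case, and $bCeg=bCge$ otherwise. Also $\omega eK_e=2\omega e(I_{<e}-1)$ by (R1) and (R0). Reversing the sum, we obtain
\[
DCIg\doteq DCg-\begin{cases}Y(xg+2x^2\omega)+Z(x^2\omega)&\text{in the split case,}\\ Y(Cg)&\text{otherwise.}\end{cases}
\]

\emph{Third term.} We have $F_>=1+\sum_bD_{>b}C_bI_{>b}$. Move $g$ to the right by the reversal of (R2) to get
\[
gF_>=g+(2+x)g(I-1)+x\sum_{b<e}D_{>e}\,g\,e\,(xg_b+x^2\bar bb)I_{>b}.
\]
Use (R5) in types B and D, and $\bar bb=g_b/2$ in type C. Since $F_>g\doteq-gF_>$,
\[
F_>g\doteq(2+x)Dg-Z(xg)-\begin{cases}Y(xg)&\text{in types B and D,}\\ Z(x^2g/2)&\text{in type C.}\end{cases}
\]

In all three cases $Cg+(2+x)g=2(1+x^{-1})C$. So the sum of the three terms is $Y(m)+Z(m')$, with $m$ and $m'$ as follows.
\[
\begin{array}{l|l|l}
&m&m'\\\hline
\text{split}&2C-(xg+2x^2\omega)-xg&C-x^2\omega-xg\\
\text{type B},\ d=0&2C-Cg-xg&C-xg\\
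\text{type C}&2C-Cg&C-xg-x^2g/2
\end{array}
\]
All six entries vanish, which proves \eqref{E:three}.
\end{proof}

\subsection{Commutation of factors}
The next lemma is in the spirit of the Sutherland equation for integrable chains. It deduces the commutation of a family from its commutation with one element.

\begin{lemma}\label{L:lift}
Let $u,g\in\A$ with $u^2=u$. Let $A(x)\in1+x\A[[x]]$ and $B(x)=(1+xu)A(x)(1+xu)$. Suppose that $A(x)$ commutes with $A(x')$ and with $g$, and that $B(x)$ commutes with $g+u$. Then $B(x)$ commutes with $B(x')$.
\end{lemma}
\begin{proof}
A prime indicates that $x$ is replaced by $x'$. Let $\sigma=2u-1$. Call an element even or odd if it commutes or anticommutes with $\sigma$. Put
\[
q=\sqrt{1+x},\quad c=\tfrac12(q+q^{-1}),\quad s=\tfrac12(q-q^{-1}),\quad\theta=2s/c,\quad\eta=1+(q-1)u.
\]
Write $g=a+b$ and $\eta A\eta=E+O$, with $a,E$ even and $b,O$ odd. Then $q^{-1}B=(c+s\sigma)E+O$ and $qA=(c-s\sigma)E+O$. Up to invertible scalars, $[B,B']$ and $[A,A']$ are therefore given by the upper and lower signs in
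\begin{equation}\label{E:comm}
\begin{aligned}
&(c\pm s\sigma)(c'\pm s'\sigma)[E,E']+[O,O']\\
&\quad+c[E,O']+c'[O,E']\pm\sigma\bigl(s\{E,O'\}-s'\{O,E'\}\bigr).
\end{aligned}
\end{equation}
Here braces denote anticommutators. The first line is even and the second is odd.

Since $\eta^{\pm1}b\eta^{\mp1}=(c\pm s\sigma)b$, the hypotheses involving $g$ read
\begin{align*}
(a+cb+s\sigma b)(E+O)&=(E+O)(a+cb-s\sigma b),\\
(a+u+cb-s\sigma b)(E+O)&=(E+O)(a+u+cb+s\sigma b).
\end{align*}
Let $\partial=[a+u/2,\,\cdot\,]$. The even and odd parts of the difference and the sum give
\[
O=2s\{b,E\},\qquad[b,O]=0,\qquad\partial E=0,\qquad\partial O+c[b,E]=0.
\]
By the first identity, if $[E,E']=0$ then \eqref{E:comm} does not depend on the sign. It remains to prove that $[E,E']=0$.

The four identities show that conjugation by $E$ commutes with $\partial$ and fixes $b^2$, and that
\[
E^{-1}bE=\frac{1-\theta\partial}{1+\theta\partial}\,b,\qquad O=4sE\,\frac1{1+\theta\partial}\,b.
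\]
For $p\in\Q[\xi,\zeta][[x,x']]$ define $\langle p\rangle$ linearly by $\langle\xi^i\zeta^j\rangle=(\partial^ib)(\partial^jb)$. Put $\delta=\xi+\zeta$ and $\Pi=(1+\theta\xi)(1+\theta\zeta)$. Then
\[
E^{-1}\langle p\rangle E-\langle p\rangle=-2\theta\langle p\,\delta/\Pi\rangle.
\]
Taking $p=1$ gives $\langle\delta/\Pi\rangle=0$, and likewise $\langle\delta/\Pi'\rangle=0$. Taking $p=\delta/\Pi'$ gives $\langle\delta^2/\Pi\Pi'\rangle=0$. The identity
\[
\theta'^2\Pi-\theta^2\Pi'=(\theta'-\theta)(\theta+\theta'+\theta\theta'\delta)
\]
now implies $\langle\delta/\Pi\Pi'\rangle=0$. Next,
\begin{align*}
OO'&=16ss'\,EE'\,\langle(1-\theta'\xi)(1+\theta\zeta)/\Pi\Pi'\rangle,\\
O'O&=16ss'\,E'E\,\langle(1-\theta\xi)(1+\theta'\zeta)/\Pi\Pi'\rangle.
\end{align*}
The numerators differ by $(\theta-\theta')\delta$, so the two brackets have a common value $T$. The even part of $[A,A']=0$ becomes
\[
(c-s\sigma)(c'-s'\sigma)[E,E']=-16ss'[E,E']\,T.
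\]
As $c$ has constant term $1$ and $s$ has constant term $0$, comparing terms of lowest degree gives $[E,E']=0$.
\end{proof}

\begin{proposition}\label{P:commute}
We have $F(x)F(x')=F(x')F(x)$ and $F(x)F\bigl(\frac{-x}{1+x}\bigr)=1$.
\end{proposition}
\begin{proof}
We prove the first statement for $F_{[0,k]}$ by induction on $k$. For $k=0$ it follows from (R0). For $k>0$ let $u$ be the letter $k$, and put $A=F_{[0,k-1]}$, $g=\frac12g_{[0,k-1]}$ and $\epsilon=\bar u-u$. By (R0), $\epsilon$ commutes with $u$ and $\bar u$, and letters of smaller rank annihilate it on both sides. Hence
\[
F_{[0,k]}-(1+xu)A(1+xu)=x\epsilon(1+xu)\quad\text{and}\quad g_{[0,k]}-2(g+u)=\epsilon
\]
commute with all letters of rank at most $k$. Lemmas~\ref{L:linear} and~\ref{L:lift} complete the induction.

The element $F(x)$ is a product of terms $1+xy$ with $y$ a letter. By Lemma~\ref{L:linear} it equals the same product in reverse order. The inverse of $1+xy$ is $1-\frac x{1+x}y$, which gives the second statement.
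\end{proof}

\section{Properties of valley subwords}

Write $v\sim v'$ if $v\equiv_H v'$ and $\kappa(vq)=\kappa(v'q)$ for all words $q$. The $\Q$-span $\R$ of the $\sim$-classes is a right $\A$-module. It is the direct sum of the subspaces $\R_n$ spanned by the classes with $\kappa=n$.

\subsection{The state of a word}
Let the last letter of a valley have rank $t$. The \emph{end} of the valley is the value $\bar t$ if its ranks strictly decrease, and $t$ otherwise. Let $\pi_j(v)$ be the least end of a valley subword of $v$ of length $j$. We put $\pi_0=-\infty$, and $\pi_j=\infty$ for $j>\kappa(v)$. Deleting the last letter of a valley lowers its end, so the finite $\pi_j(v)$ strictly increase. Let $\pi(v)$ be their set. It plays the role of the first row in mixed insertion \cite{Hai}. In types B and C it never contains the value $0$.

A barred entry $\bar t$ of $\pi(v)$ is \emph{exposed} if $\pi(v)$ has no entry in $(\bar t,t]$. At most one entry is exposed. To \emph{push} a value into a set is to substitute it for the least entry that is at least as large, or to adjoin it if there is none. Let $\phi_t(e)$ be $\bar t$ if $e<\bar t$, let it be $t$ if $\bar t\le e<t$, and let it be $\infty$ otherwise.

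\begin{lemma}\label{L:state}
If $\bar t$ is exposed, then the last letter of $v$ of rank at most $t$ has rank $t$. Call it the \emph{exposed letter}. Appending the exposed letter does not change $\pi(v)$. For any other letter $y$, with $t=|y|$,
\begin{equation}\label{E:update}
\pi_j(vy)=\min\bigl(\pi_j(v),\phi_t(\pi_{j-1}(v))\bigr).
\end{equation}
Equivalently, $\pi(vy)$ is obtained by pushing $t$ and then $\bar t$.
\end{lemma}
\begin{proof}
A letter $y$ of rank $t$ extends a valley with end $e$ exactly when $e<t$ and $y$ is not its last letter. The new end is $\phi_t(e)$. So \eqref{E:update} can fail only when $\pi_{j-1}=\bar t$ is exposed and every valley realizing it ends with $y$.

Let $\pi_{j-1}=\bar t$ be exposed, and realize it by a valley with last letter $o$. A later letter other than $o$ of rank at most $t$ would give $\pi_j\le t$. This proves the first claim, and shows that $o$ is the exposed letter. If $o$ extends some valley subword of $v$ of length $j-1$, then the last letter of that valley has rank at most $t$ and differs from $o$. A copy of $o$ follows it in $v$, which again gives $\pi_j\le t$. Hence $\pi(vo)=\pi(v)$.
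\end{proof}

The \emph{state} of $v$ is $\pi(v)$ together with the exposed letter, if there is one. An exposed entry of $\pi(vy)$ either has rank $|y|$, or has smaller rank and was already exposed in $\pi(v)$. So the state of $vy$ depends only on $y$ and the state of $v$. In particular, Hecke equivalent words with the same state are $\sim$-equivalent.

\subsection{Absorbed letters}
The \emph{successor} of a value is the next larger value, except that in types B and C the successor of $\bar0$ is $1$.

\begin{lemma}\label{L:descent}
Suppose that $y\in\pi(v)$ and that $\pi(v)$ does not contain a successor of $y$. Then $vy\equiv_H v$. When $y=\bar0$ in type D, the letter to be appended is the exposed letter.
\end{lemma}
\begin{proof}
Let $w$ be the signed permutation of $v$. In types B and C, label the gaps in
\[
w(-N-1),\dots,w(-1),w(1),\dots,w(N+1)
\]
by $\bar N,\dots,\bar0,1,\dots,N$. Appending a letter sorts the two entries at each gap of its rank into decreasing order. Join the entries across the gaps in $\pi(v)$ to form \emph{blocks}. It suffices to show, by induction on the length of $v$, that the last entry of every block is its smallest.

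This property is preserved if we push a value $z$ and sort at the gap $z$. If $z\in\pi$, the sorting takes place within a block and leaves its minimum last. If $z\notin\pi$, the block to the left of $z$ gains one position, which receives its minimum. Every other block is unchanged or loses its first position. Appending a letter of positive rank amounts to two such steps, and appending $0$ amounts to one. The exception is an exposed letter of positive rank, which changes neither $\pi$ nor, by induction, $w$.

In type D use the sequence $\dots,w(-3),w(-2),\ast,w(2),w(3),\dots$, with the gaps $\bar0$ and $0$ beside $\ast$. The letter $0$ sorts the positions $(1,2)$ and $(-2,-1)$. The letter $\bar0$ sorts $(-1,2)$ and $(-2,1)$. If $0\in\pi$, the slot $\ast$ holds both $w(1)$ and $w(-1)$. If $\bar0$ is exposed, it holds $w(-1)$ when the exposed letter is $0$, and $w(1)$ when it is $\bar0$. Otherwise the slot is isolated and is ignored. Letters of positive rank are treated as before. By symmetry it remains to append the letter $0$.
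\begin{itemize}
\item If $\bar0\notin\pi$, the block on the left gains the slot, which holds $\min(w(-2),w(-1))$. Position $2$ now begins a block, and its entry has not decreased.
\item If $\bar0,0\in\pi$, the sorting takes place within one block and leaves its minimum last.
\item If $0$ is the exposed letter, then $w(-2)>w(-1)$ and nothing changes.
\item If $\bar0$ is the exposed letter, then $w(1)$ is the minimum of its block, and so $w(2)<w(-1)$. The new block ends at position $2$ with $\min(w(1),w(2))$, which is its minimum.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{L:labels}
Let $y\in\pi(v)$ be an entry which is not exposed, with $\bar y\notin\pi(v)$. Then $\pi(v)$ has a next larger entry $y^+$. It is barred if and only if $y$ is, and no entry has rank strictly between $|y|$ and $|y^+|$.
\end{lemma}
\begin{proof}
Label each rank occurring in $\pi(v)$ by $-$, $+$ or $\pm$, according as it occurs only barred, only unbarred, or both ways. List the labels in decreasing order of rank. The lemma follows from the claim that every $+$ is immediately preceded by $+$ or $\pm$.

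We check that pushing $t$ and then $\bar t$ preserves the claim. The new label of $t$ is $\pm$, or else it is $-$ and is last in the list. The first push may remove the least entry $e>t$. The label after that of $e$ is then $-$ or $\pm$, so no violation arises. The second push may remove an entry of some rank $e<t$. All labels strictly between $t$ and $e$ are then $+$, and the label of $e$ becomes $+$ or disappears. Again no violation arises.
\end{proof}

For a value $y$ let $T_y=\prod_{z\ge y}(1-z)\in\A$, where the values $z$ are taken in increasing order. Put $T_\infty=1$.

\begin{lemma}\label{L:vanish}
If $y\in\pi(v)$, then $vT_y=0$ in $\R$.
\end{lemma}
\begin{proof}
We use descending induction on $y$, for all words at once.

Suppose first that $y=\bar t$ is exposed, excluding $t=0$ in types B and C. The exposed letter $o$ satisfies $vo\sim v$ by Lemmas~\ref{L:state} and~\ref{L:descent}. By (R0) the two terms of rank $t$ in $T_y$ may be interchanged. Hence $T_y\in(1-o)\A$ and $vT_y=0$.

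In the remaining cases let $y^+$ be the next entry of $\pi(v)$, or $\infty$. We claim that $vyz\sim vz$ for $y<z<y^+$, and that $y^+\in\pi(vy)$ if $y^+$ is finite. The Hecke equivalence follows from Lemma~\ref{L:descent}, or is trivial because $y$ and $z$ name the same letter. If $\bar y\in\pi(v)$, or if $y=\bar0$ in type B or C, then appending $y$ does not change the state. Otherwise Lemma~\ref{L:labels} applies. Appending $y$ substitutes $\bar y$ for an entry other than $y^+$, or adjoins it. Appending $z$ then substitutes $\bar z$ for $\bar y$ and $z$ for $y^+$. Appending $z$ alone has the same effect. The rank $|y|$ is not exposed in the result, so the two states agree. This proves the claim.

The claim gives $vT_y=v(1-y)T_{y^+}$. If $y^+$ is finite, both terms vanish by induction. If $y^+=\infty$, then Lemma~\ref{L:labels} shows that we are in a case where $y$ does not change the state. So $vy\sim v$ by Lemma~\ref{L:descent}.
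\end{proof}

\subsection{Adding a row}
\begin{proposition}\label{P:addrow}
Let $c$ be a row, and let $v$ be a word with the same state as $c$. If $r$ covers $c$, then $vr$ has the same state as $r$. If $c$ is nonempty, then in $\R$
\[
vF(-1)=\sum_{r\text{ covers }c}(-1)^{\len(r)}vr.
\]
\end{proposition}
\begin{proof}
Let $r$ be any row with $r_i<\tau_i$ for $i\le j$, in the notation of Definition~\ref{D:tab}. Put $v_j=vr_1\cdots r_j$. We show by induction on $j$ that
\begin{equation}\label{E:prefix}
\pi_i(v_j)=\begin{cases}\pi_i(r_1\cdots r_j)&\text{if }i\le j,\\ \min\{z\in W_j:z>c_{i-1}\}&\text{if }i>j,\end{cases}
\end{equation}
where the minimum of the empty set is $\infty$.

Let $j=0$, and take a valley subword of $c$ of length $i$. If its end is unbarred, that end is at least $c_i$. Otherwise all its letters before the last are barred entries of $c$, so its end lies in $W_0$ and exceeds $c_{i-1}$. Conversely, suppose the minimum in \eqref{E:prefix} is finite. It is either $c_i$, or a value $\bar t$ with $t$ an unbarred entry of $c$. It is attained by $c_1\cdots c_i$ or by $c_1\cdots c_{i-1}t$ respectively.

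Let $j>0$, put $t=|r_j|$, and write $\pi_i=\pi_i(v_{j-1})$. We have $\pi_{j-1}<r_j<\pi_j$. If $\bar t$ is an entry of $\pi(v_{j-1})$, then the rank $t$ occurs in $r_1\cdots r_{j-1}$, so $|r_{j-1}|\le t$. As $r_{j-1}$ and $r_j$ are different letters, $r_j$ is not the exposed letter of $v_{j-1}$ or of $r_1\cdots r_{j-1}$. Thus \eqref{E:update} applies to both words, and it gives \eqref{E:prefix} for $i\le j$.

For $i>j$ we have $\pi_{i-1}>r_j$. If $r_j$ is unbarred, neither $\pi_i$ nor $W_{j-1}$ changes. If $r_j=\bar t$, we must see that $\pi_{i-1}<t$ if and only if $c_{i-1}<t$. One direction holds because $\pi_{i-1}\le c_{i-1}$. For the other, an element $\pi_{i-1}$ of $W_{j-1}$ in $(\bar t,t)$ comes from an entry $e$ of $c$ with $c_{i-2}<\pi_{i-1}\le e<t$. Then $c_{i-1}\le e<t$. This proves \eqref{E:prefix}.

If $r$ covers $c$, then \eqref{E:prefix} gives $\pi(vr)=\pi(r)$. The exposed letters agree by Lemma~\ref{L:state}.

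Now let $c$ be nonempty. By \eqref{E:F}, $F(-1)=\sum_r(-1)^{\len(r)}r$, summed over all rows. Let $r$ be a row which does not cover $c$, and let $j\le\len(r)$ be largest such that $r_i<\tau_i$ for all $i\le j$. Then $y=\tau_{j+1}$ is finite. This is clear unless $j=\len(r)=\len(c)$. In that case $r_1<\tau_1$ shows that $r_1$ is barred and that $|r_1|$ exceeds every rank in $c$, so $y\le|r_1|$. The value $y$ depends only on $r_1,\dots,r_j$. It exceeds these entries, since $y>c_j\ge\tau_j>r_j$ when $j>0$. By \eqref{E:prefix} it lies in $\pi(v_j)$.

The rows which give the same $j$ and the same $r_1,\dots,r_j$ are those obtained by continuing this prefix with values at least $y$. Their contribution is $(-1)^jv_jT_y$. Indeed, an increasing continuation that is not a row has a least rank $d$ which is not split and occurs barred. Such continuations cancel in pairs on adding or removing the value $d$. This is allowed because $d\ge y$: if $\bar d$ lies in the prefix, then the row $r$ has a later entry of smaller rank. By Lemma~\ref{L:vanish} the contribution is zero.
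\end{proof}

It follows that the row word of a tableau has the same state as its top row. In particular
\[
J_\la=\sum_{\shape(P)=\la}\row(P)
\]
lies in $\R_{\la_1}$.

\subsection{Lengthening the top row}
Let $v$ be a nonempty word with last letter $a$. Note that $\kappa(va)=\kappa(v)$. Lemma~\ref{L:state} leaves two possibilities, which we use to define a set of letters $\Ext(v)$.
\begin{itemize}
\item The largest entry $t$ of $\pi(v)$ is unbarred. The letters that do not raise $\kappa$ are those of rank at most $t$, and there are at least two of them. Put $\Ext(v)=\{t+1,\dots,N\}$.
\item The largest entry is barred. The only letter that does not raise $\kappa$ is $a$. Put $\Ext(v)=\{y:ay\text{ is a row}\}$.
\end{itemize}
The set $\Ext(v)$ depends only on the $\sim$-class of $v$. So $\E(v)=\sum_{y\in\Ext(v)}vy$ defines linear maps $\R_n\to\R_{n+1}$ for $n\ge1$. For a nonempty row $r$, the set $\Ext(r)$ consists of the letters $y$ such that $ry$ is a row.

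\begin{lemma}\label{L:extend}
\begin{enumerate}
\item[(a)] For nonempty $\nu$ we have $\E(J_\nu)=J_{\nu^+}$, where $\nu^+=(\nu_1+1,\nu_2,\dots)$.
\item[(b)] Let $V_n$ be the component of $vF(x)$ in $\R_n[x]$. Then $V_{n+1}=x\E(V_n)$ for $n>\kappa(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Whether $r$ covers a row of length $m$ depends only on the first $m+1$ letters of $r$. In type C, later letters may decide whether $r_{m+1}$ is barred, but only if its rank is less than all earlier ranks. In that case $r_{m+1}<\tau_{m+1}$ holds either way. Since $\Ext(\row(P))$ is $\Ext$ of the top row of $P$, part (a) follows.

(b) Let $f$ be a nonempty row with last letter $a$. We claim that $\Ext(vf)$ is the set of letters in $\Ext(f)$ which raise $\kappa(vf)$, and that $\Ext(vfy)=\Ext(fy)$ for each such letter $y$. If the largest entry $t$ of $\pi(vf)$ is unbarred, both claims follow from $|a|\le t$. If it is barred, then the ranks of $f$ strictly decrease, since otherwise Lemma~\ref{L:state} would leave the value $|a|$ in $\pi(vf)$. Then $\Ext(vf)=\Ext(f)$, and the largest entry of both $\pi(vfy)$ and $\pi(fy)$ is the end of $ay$. This proves the claims.

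So if a letter of a row, other than its first, raises $\kappa$ when the row is appended to $v$, then all later letters do too. A row which raises $\kappa(v)$ to $n+1\ge\kappa(v)+2$ contains such a letter. Hence these rows are exactly the words $fy$ where $f$ is a row, $\kappa(vf)=n$ and $y\in\Ext(vf)$. Now apply \eqref{E:F}.
\end{proof}

\section{The insertion in types B, C and D}

\subsection{Recording strips}
Let $\mu\subseteq\nu$ be strict partitions. A \emph{strip} of shape $\nu/\!/\mu$ assigns subsets of $\{1',1\}$ to the cells of $\nu$, subject to the following rules.
\begin{itemize}
\item The cells of $\nu/\mu$ are nonempty. The cells of $\mu$ other than its corners are empty.
\item A nonempty cell with a nonempty left neighbor holds $\{1\}$.
\item A nonempty cell with a nonempty lower neighbor holds $\{1'\}$.
\item In types B and D, no diagonal cell contains $1'$.
\end{itemize}
Strips describe the ways to add a new largest number, primed or not, to an element of $\SVT^X$ of shape $\mu$ (compare \cite{LM}). Let $\Gamma_{\nu/\!/\mu}(x)$ count strips by their number of entries. Then
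\begin{equation}\label{E:branch}
G^X_\nu(x_1,\dots,x_m,x)=\sum_\mu G^X_\mu(x_1,\dots,x_m)\,\Gamma_{\nu/\!/\mu}(x).
\end{equation}
Write $\hat\nu=(\nu_2,\nu_3,\dots)$.

\begin{lemma}\label{L:strips}
Let $\nu$ be nonempty.
\begin{enumerate}
\item[(a)] $\Gamma_{\nu/\!/\mu}=0$ unless $\hat\nu\subseteq\mu$, and $\deg\Gamma_{\nu/\!/\mu}\le\nu_1+\deg\gamma$.
\item[(b)] If $\hat\nu=\mu$, then $\Gamma_{\nu/\!/\mu}=\gamma x^{\nu_1}$.
\item[(c)] If $\hat\nu\subsetneq\mu$, then $\Gamma_{\nu/\!/\mu}(-1)=0$.
\item[(d)] If $\nu_1>\mu_1$, then $\Gamma_{\nu^+/\!/\mu}=x\Gamma_{\nu/\!/\mu}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Every cell of $\nu$ weakly southeast of a nonempty cell is nonempty. The cells $(i,j)$, $(i,j+1)$ and $(i+1,j+1)$ cannot all be nonempty. So each of the $\nu_1$ diagonals has at most one nonempty cell, which forces $\hat\nu\subseteq\mu$. A cell with two entries has no nonempty left or lower neighbor. So it lies on the main diagonal, or the next diagonal to its left is empty. This gives the degree bound.

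(b) The shape $\nu/\mu$ is a ribbon of $\nu_1$ cells starting on the main diagonal. Its first cell contributes $\gamma x$ and the others are forced. The cell to the right of a corner of $\mu$ holds $\{1'\}$, so the corners are empty.

(c) Let $i$ be largest with $\nu_{i+1}<\mu_i$. Either $\mu_{i+1}=0$ or $\mu_{i+1}=\nu_{i+2}\le\mu_i-2$. So the last cell $s$ in row $i$ of $\mu$ is a corner of $\mu$. Let $s'$ be its right neighbor. No cell of $\nu$ lies below $s'$. Fix the contents of all cells other than $s$ and $s'$. The nonempty choices for $s$ have total weight $a=x$ or $a=x(2+x)$. The choices for both cells have total weight $1+a$ if $s'\notin\nu$, and $x(2+x)+ax$ if $s'\in\nu$. Both vanish at $x=-1$.

(d) The additional cell must hold $\{1\}$.
\end{proof}

\subsection{The Pieri rule}
\begin{theorem}\label{T:Pieri}
For every strict partition $\mu$, we have in $\R[x]$
\[
J_\mu F(x)=\sum_\nu\Gamma_{\nu/\!/\mu}(x)\,J_\nu.
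\]
\end{theorem}
\begin{proof}
We use the basis theorems of Ikeda and Naruse \cite[\S3]{IN}. The polynomials $GP_\la(x_1,\dots,x_m)$, for $\la$ with at most $m$ parts, form a basis of the symmetric polynomials $p$ for which $p(x,\frac{-x}{1+x},x_3,\dots,x_m)$ is independent of $x$. The corresponding $GQ_\la$ form a basis of those $p$ for which, in addition, $x_1(2+x_1)$ divides $p-p|_{x_1=0}$.

By Proposition~\ref{P:commute} and \eqref{E:F}, there are unique $\J_\la\in\R$ giving a finite expansion
\[
F(x_1)\cdots F(x_m)=\sum_\la G^X_\la(x_1,\dots,x_m)\,\J_\la
\]
in $\R[x_1,\dots,x_m]$. Setting $x_m=0$ shows that $\J_\la$ does not depend on $m$. By \eqref{E:branch}, the theorem holds with $\J$ in place of $J$. It suffices to prove that $\J_\nu=J_\nu$ for all $\nu$.

This is clear for $\nu=\varnothing$. We proceed by induction on $|\hat\nu|$. Fix $\mu$ and put $k=\mu_1$. Assume the equality whenever $|\hat\nu|<|\mu|$. Then it holds for $\mu$ itself. By Lemma~\ref{L:strips}(a),(b),
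\begin{equation}\label{E:defect}
\Delta:=J_\mu F(x)-\sum_\nu\Gamma_{\nu/\!/\mu}(x)J_\nu=\gamma\sum_{n>k}x^n\bigl(\J_{(n,\mu)}-J_{(n,\mu)}\bigr),
\end{equation}
where the last sum is finite. We must show that $\Delta=0$. Let $\Delta_n$ be its component in $\R_n[x]$.

A row $r$ with $\kappa(vr)=n$ has length at most $n$. So the definition of $\Delta$, together with \eqref{E:F} and Lemma~\ref{L:strips}(a), gives $\deg\Delta_n\le n+\deg\gamma$. The right side of \eqref{E:defect} is divisible by $\gamma x^{k+1}$. Therefore $\Delta_n=0$ for $n\le k$, and $\Delta_{k+1}$ is $\gamma x^{k+1}$ times an element of $\R$.

Proposition~\ref{P:addrow} and Lemma~\ref{L:strips}(b),(c) give $\Delta(-1)=0$. For $\mu=\varnothing$ this is immediate from \eqref{E:F}. Since $\gamma(-1)=1$, we conclude that $\Delta_{k+1}=0$.

Every $\nu$ contributing to \eqref{E:defect} has $\nu_2\le k$. Lemmas~\ref{L:extend} and~\ref{L:strips}(d) therefore give $\Delta_{n+1}=x\E(\Delta_n)$ for $n>k$. Hence $\Delta=0$.
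\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:BCD}]
Fix a strict partition $\mu$, an integer $m\ge0$ and a $\sim$-class. By Theorem~\ref{T:Pieri} the following finite sets have the same size.
\begin{itemize}
\item The pairs $(P,f)$, where $P$ is a tableau of shape $\mu$, $f$ is a factor of length $m$, and $\row(P)f$ lies in the class.
\item The pairs $(P',\Sigma)$, where $P'$ is a tableau with $\row(P')$ in the class, and $\Sigma$ is a strip of shape $\shape(P')/\!/\mu$ with $m$ entries.
\end{itemize}
List both sets lexicographically and match them in order, using the identity when $m=0$. This defines a bijective insertion $(P,f)\mapsto(P',\Sigma)$ with $\row(P)f\sim\row(P')$.

Given an element of $\CP^X_w$, start with the empty tableau and insert $f_1,f_2,\dots$ in turn. Write the $i$-th strip with the entries $i'$ and $i$. The strips assemble into an element $Q$ of $\SVT^X$ of the same weight, and they can be read off from $Q$. So the process is reversible. The final tableau $P$ satisfies $\row(P)\sim f_1f_2\cdots$. Hence $P\in\Tab^X_w$, and its first row has length $\kappa(f_1f_2\cdots)$. Taking generating functions gives the expansion of $G^X_w$.
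\end{proof}

\end{document}
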